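\documentclass[12pt,a4paper,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cosec}{cosec}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\lk}{lk}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title{Linking numbers and the local signature\\ for fibrations with a finite group action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sato constructed a local signature for fibrations whose general fiber is a regular covering of the 2-sphere with at least three branch points. We give a short proof of his theorem, in which the local normal Euler number is an average of linking numbers in $S^1\times S^2$.
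\end{abstract}

\section{Introduction}
Consider a smooth map $f:E\to B$ from a closed oriented 4-manifold onto a closed oriented surface. Suppose that, away from finitely many critical values, it is a bundle whose fiber is the closed oriented surface $\Sigma_g$. Surround the critical values by disjoint disks $\Delta_1,\dots,\Delta_n$, and write $f_l:E_l\to\Delta_l$ for the restrictions of $f$. A local signature for a class of such fibrations is a function $\sigma_{\loc}$ of the fiber germ such that
\[
\Sign E=\sum_{l=1}^n\sigma_{\loc}([f_l,E_l,\Delta_l])
\]
holds throughout the class.

Matsumoto \cite{Mat1,Mat2} found local signatures in genus 1 and 2, and Endo \cite{Endo} found one for hyperelliptic fibrations. Kuno \cite{Kuno} surveys these and later constructions. Furuta \cite{Furuta} treated fibers that are branched coverings of the sphere, using a connection built from a canonical multi-section. When the covering is regular and its deck transformation group $G$ acts on $E$, Sato \cite{Sato} expressed a local signature in terms of the fixed point sets.

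Our aim is to simplify the proof of Sato's theorem. That proof has two steps. The first is a brief reduction, by the $G$-signature theorem, to the localization of certain normal Euler numbers. We keep it. The second step is the localization itself. There Sato puts complex structures on the fibers, uniformizes the quotient spheres, and lifts Furuta's multi-section to a tensor power of the normal bundle by means of adapted metrics. He then takes a relative Euler number and checks that the complex structures and the metrics do not affect it. We replace this second step by one count of intersection points.

The plan is as follows. Section 2 fixes the definitions, Section 3 carries out the reduction, and Section 4 localizes the Euler numbers.

To state the theorem, let $1\ne h\in G$. A component of the fixed point set $E^h$ is \emph{vertical} if it lies in a singular fiber, and \emph{horizontal} otherwise. For $0<\psi\le\pi$, let $I(h,\psi)$ be the union of the horizontal components whose normal planes are rotated by $h$ through $\pm\psi$. We write $\chi(N(S))$ for the normal Euler number of a closed surface $S\subset E$. For a fiber germ $f$, let $J(f,h)$ be the union of the vertical components. It consists of points $P_j$, at which $h$ has rotation angles $\varphi_j,\varphi_j'$ in oriented coordinates, and of closed surfaces $F_j$, with normal rotation angles $\pm\psi_j$.

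\begin{theorem}[{Sato \cite[Theorem 1.1]{Sato}}]\label{thm:main}
Let $p:\Sigma_g\to S^2$ be a $G$-covering with $m\ge3$ branch points. There are rational-valued functions $\chi_{\loc}^{h,\psi}$ of the fiber germ, given in Definition \ref{def:euler}, such that every closed fibration of the $G$-covering $p$ satisfies
\begin{equation}\label{eq:euler}
\sum_{S\subset I(h,\psi)}\chi(N(S))=\sum_{l=1}^n\chi_{\loc}^{h,\psi}([f_l,E_l,\Delta_l]).
\end{equation}
A local signature for these fibrations is given by
\begin{align*}
\sigma_{\loc}([f,E,\Delta])={}&|G|\Sign(E/G)
+\sum_{h\ne1}\bigg(-\sum_{\psi}\chi_{\loc}^{h,\psi}([f,E,\Delta])\cosec^2\frac{\psi}{2}\\
&+\sum_{P_j\subset J(f,h)}\cot\frac{\varphi_j}{2}\cot\frac{\varphi_j'}{2}
-\sum_{F_j\subset J(f,h)}\chi(N(F_j))\cosec^2\frac{\psi_j}{2}\bigg).
\end{align*}
\end{theorem}

The idea comes from a classical identity on ruled surfaces. If $x,y,z$ are disjoint sections of an $S^2$-bundle over a closed surface, then $x-y$ and $x-z$ are homologous to multiples of the fiber, so
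\[
x\cdot x=(x-y)\cdot(x-z)=0.
\]
If the base has boundary, the zero on the right becomes a sum of linking numbers, one for each boundary circle. These are the local terms. The device of using all triples of branch points at once is Furuta's. The linking number of four sections is a familiar invariant, and appears in dynamics as the rotation number of four points on a sphere (see Franks \cite{Franks}).

The last two sections are not used in the proof. In Section 5 we check that our $\chi_{\loc}^{h,\psi}$, and hence our $\sigma_{\loc}$, is exactly Sato's function. In Section 6 we use the new definition to compute a family of examples.

\begin{proposition}\label{prop:cyclic}
Let $d\ge2$ divide $m\ge3$. Let $P_b(w)$ be a monic polynomial of degree $m$ depending holomorphically on a point $b$ of a disk $\Delta$ about $0\in\mathbf{C}$. Assume that the curve $P_b(w)=0$ is nonsingular, and that the discriminant of $P_b$ vanishes only at $b=0$, to order $\delta$. Then the $\mathbf{Z}_d$-covering $E$ of $\Delta\times\mathbf{CP}^1$ given by $u^d=P_b(w)$ has
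\[
\sigma_{\loc}([f,E,\Delta])=-\frac{(d^2-1)m}{3d(m-1)}\,\delta .
\]
\end{proposition}

For $P_b(w)=(w^2-b)(w^{m-2}-1)$ we have $\delta=1$, and we recover the local signature in \cite[Proposition 1.2]{Sato}.

\section{Fibrations of a $G$-covering and their germs}
Fix a $G$-covering $p:\Sigma_g\to S^2$, meaning a regular branched covering with finite deck transformation group $G$. Suppose that it has $m\ge3$ branch points. The next definition describes the fibrations ``in a narrow sense'' of \cite[Definition 2.2]{Sato}.

\begin{definition}
Let $E$ and $B$ be compact connected oriented smooth manifolds of dimension 4 and 2, and let $G$ act smoothly on $E$. A smooth $G$-invariant surjection $f:E\to B$ is a \emph{fibration of the $G$-covering $p$} if
\begin{enumerate}
\item $\partial E=f^{-1}(\partial B)$, and $f$ has finitely many critical values, all in $\Int B$;
\item every regular value has a neighborhood $U$ over which $E$ is isomorphic to $U\times\Sigma_g$, compatibly with the projections, the orientations and the $G$-actions.
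\end{enumerate}
\end{definition}

A \emph{fiber germ} $[f,E,\Delta]$ is such a fibration over a disk with at most one critical value. It is taken up to shrinking the disk and up to equivariant isomorphisms that preserve the orientations of $E$ and $\Delta$. We have included the trivial germ $\Delta\times\Sigma_g$, on which all our local invariants will vanish. Thus for a closed fibration we may assume $n\ge1$. We put $B_0=B-\bigcup_l\Int\Delta_l$.

Over the regular values, $E/G$ is an oriented $S^2$-bundle with $m$ branch points in each fiber. We write $\bar x$ for the image in $E/G$ of $x\in E$. Let $h\ne1$, and suppose that $x\in E^h$ lies over a regular value. The stabilizer of $x$ is cyclic, say of order $r(x)$. Near $x$ there are oriented coordinates $(b,t)$, with $b$ in the base and $t\in\mathbf{C}$, in which
\begin{equation}\label{eq:model}
E^h=\{t=0\},\qquad\text{and $E\to E/G$ is given by }(b,t)\mapsto(b,t^{r(x)}).
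\end{equation}
So over the regular values $E^h$ is a finite covering of the base, $r$ is locally constant on it, and its normal bundle is the tangent bundle along the fibers.

In particular, every horizontal component in a germ is a surface with nonempty boundary. In a closed fibration, $I(h,\psi)\cap E_l$ is the surface $I(h,\psi)$ of the germ $f_l$, and the vertical components are those of the germs. Fixed surfaces need not be orientable. In all cases $\chi(N(S))$ is the number of zeros of a generic normal field, counted with the signs determined by the orientation of $E$.

\section{The local signature in terms of the local Euler number}
Following \cite[Section 3]{Sato}, we deduce the second assertion of Theorem \ref{thm:main} from the first.

\subsection{The $G$-signature}
Let $G$ act smoothly on a compact oriented 4-manifold $X$, preserving the orientation. Choose invariant subspaces $H^{+}$ and $H^{-}$ of $H_2(X;\mathbf{R})$ that are maximal positive and maximal negative for the intersection form. Then $\Sign(h,X)$ is the trace of $h$ on $H^+$ minus its trace on $H^-$. Since $\Sign(X/G)$ is the signature of the invariant part of $H_2(X;\mathbf{R})$, averaging over $G$ gives
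\begin{equation}\label{eq:average}
\Sign X=|G|\Sign(X/G)-\sum_{h\ne1}\Sign(h,X).
\end{equation}
Each $\Sign(h,X)$, and hence $\Sign(X/G)$, is additive under equivariant gluing along boundary components (Novikov additivity, \cite[Section 7]{AS}). The trigonometric terms in Theorem \ref{thm:main} come from the following standard result.

\begin{theorem}[Atiyah--Singer \cite{AS}; see also Gordon \cite{Gordon}]\label{thm:AS}
Suppose that $X$ is closed and connected and that $h$ acts nontrivially. Let the isolated fixed points of $h$ have rotation angles $\varphi_j,\varphi_j'$, and let the fixed surfaces $S_i$ have normal rotation angles $\pm\psi_i$. Then
\[
\Sign(h,X)=\sum_i\chi(N(S_i))\cosec^2\frac{\psi_i}{2}-\sum_j\cot\frac{\varphi_j}{2}\cot\frac{\varphi_j'}{2}.
\]
\end{theorem}

\subsection{Localization of the signature}
Both steps of the proof use the following observation.

\begin{lemma}\label{lem:zero}
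Let $Z\to T$ be an oriented $S^2$-bundle over a compact oriented surface without closed components. Then the intersection form on $H_2(Z)$ is zero.
\end{lemma}

\begin{proof}
The surface $T$ deformation retracts to a graph, so $H_2(Z)$ is generated by fibers. Any two fibers can be made disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming \eqref{eq:euler}]
Lemma \ref{lem:zero} applies to $f^{-1}(B_0)/G$, so additivity gives $\Sign(E/G)=\sum_l\Sign(E_l/G)$. Insert this and Theorem \ref{thm:AS} into \eqref{eq:average}. Each vertical component belongs to exactly one germ, and \eqref{eq:euler} distributes the horizontal terms among the germs. The terms belonging to $f_l$ add up to $\sigma_{\loc}([f_l,E_l,\Delta_l])$.
\end{proof}

\section{The local normal Euler number as a linking number}
It remains to define $\chi_{\loc}^{h,\psi}$ and to prove \eqref{eq:euler}.

\subsection{Linking numbers of sections}
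Let $\alpha$ and $\beta$ be disjoint null-homologous 1-cycles in a closed oriented 3-manifold $Y$. Recall that $\lk(\alpha,\beta)=A\cdot A'$, where $A$ and $A'$ are any 2-chains in $[0,1]\times Y$ bounded by $\{1\}\times\alpha$ and $\{1\}\times\beta$. This number is unchanged by homotopies that keep $\alpha$ and $\beta$ disjoint.

If $Y$ is an oriented $S^2$-bundle over an oriented circle $\gamma$, then $H_1(Y)\cong H_1(\gamma)$, so the difference of two sections is null-homologous. Hence $\lk_\gamma(s_1-s_2,s_3-s_4)$ is defined for continuous sections $s_i$ such that $s_1\cup s_2$ misses $s_3\cup s_4$. Reversing $\gamma$ reverses $Y$ and both cycles, and so changes the sign of this number.

\begin{lemma}\label{lem:link}
Let $Z\to T$ be as in Lemma \ref{lem:zero}. Let $s_1,\dots,s_4$ be continuous sections such that $s_1\cup s_2$ misses $s_3\cup s_4$ over $\partial T$. Then
\[
(s_1-s_2)\cdot(s_3-s_4)=\sum_{\gamma\subset\partial T}\lk_\gamma(s_1-s_2,s_3-s_4).
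\]
\end{lemma}

\begin{proof}
Choose chains $A,A'$ in $[0,1]\times\partial Z$ that compute the right-hand side. Glue this collar, with its orientation reversed, to $Z$ along $\{1\}\times\partial Z$. The result is a copy of $Z$ containing the cycles $s_1-s_2-A$ and $s_3-s_4-A'$. Their intersection number is the left-hand side minus the right-hand side. It is zero by Lemma \ref{lem:zero}.
\end{proof}

\subsection{Definition and localization}
Fix $h$ and $\psi$, and write $I=I(h,\psi)$. Let $C\subset B$ be an oriented circle or a compact subsurface consisting of regular values. Let $T_C$ be the space of triples $(x,y,z)$ such that $x\in I\cap f^{-1}(C)$ and $\bar x,y,z$ are distinct branch points in one fiber of $E/G$. It covers $I\cap f^{-1}(C)$ with degree $(m-1)(m-2)$. It is therefore a finite covering of $C$, and we orient it accordingly. The pullback of the sphere bundle $E/G$ to $T_C$ has three disjoint sections $\bar x$, $y$ and $z$.

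A normal field $v$ along $I$ gives a fourth section. Move $x$ inside its fiber to $x'=\exp_x(\varepsilon v(x))$, using any metric on the fibers and a small $\varepsilon>0$. The section $\bar x'$ misses $y$ and $z$, and it meets $\bar x$ exactly where $v(x)=0$. If $C$ is a circle and $v$ has no zero over $C$, put
\[
\lambda(C,v)=\frac{1}{(m-1)(m-2)}\sum_{\gamma\subset T_C}\frac{1}{r_\gamma}\lk_\gamma(\bar x'-y,\ \bar x-z)\in\mathbf{Q}.
\]
Here $\gamma$ runs over the components of $T_C$, and $r_\gamma$ is the value of $r(x)$ on $\gamma$. By homotopy invariance, the metric and $\varepsilon$ do not matter.

\begin{definition}\label{def:euler}
For a fiber germ $[f,E,\Delta]$, choose a nowhere zero normal field $v$ along the whole of $I\subset E$, and set
\[
\chi_{\loc}^{h,\psi}([f,E,\Delta])=-\lambda(\partial\Delta,v).
\]
\end{definition}

Such a field exists because $I$ has no closed component, and so has the homotopy type of a graph. For the trivial germ and a constant field, the four sections are constant and extend disjointly over a disk, so the value is $0$.

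\begin{theorem}\label{thm:euler}
The number $\chi_{\loc}^{h,\psi}([f,E,\Delta])$ depends only on the germ, and \eqref{eq:euler} holds.
\end{theorem}

\begin{proof}
Let $f:E\to B$ be a closed fibration. Choose any nowhere zero normal field $v_l$ along each $I\cap E_l$. Extend these fields to a normal field $v$ along $I$ with transverse zeros. The zeros lie over $\Int B_0$, and their signs $e(x)=\pm1$ add up to $\sum_{S\subset I}\chi(N(S))$.

Consider the chains $\bar x'-y$ and $\bar x-z$ over $T_{B_0}$. They meet only where $\bar x'$ meets $\bar x$, that is, at the triples $(x,y,z)$ with $v(x)=0$. Near such a triple, in the coordinates \eqref{eq:model}, we have $x'=(b,t(b))$ for a function $t$ of local degree $e(x)$. Then $\bar x'$ is the graph of $t(b)^{r(x)}$ and $\bar x$ is the graph of $0$, so the local intersection number is $r(x)e(x)$.

Apply Lemma \ref{lem:link} to each component of $T_{B_0}$, divide by the value of $r$ on that component, and add. Each zero of $v$ occurs in $(m-1)(m-2)$ triples, so
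\[
(m-1)(m-2)\sum_{v(x)=0}e(x)=\sum_{\gamma\subset\partial T_{B_0}}\frac{1}{r_\gamma}\lk_\gamma(\bar x'-y,\ \bar x-z).
\]
Since $\partial B_0$ is the union of the circles $\partial\Delta_l$ with reversed orientations, this says that
\begin{equation}\label{eq:sum}
\sum_{S\subset I}\chi(N(S))=-\sum_{l=1}^n\lambda(\partial\Delta_l,v_l).
\end{equation}

Finally, every germ occurs in a closed fibration, namely its double $E\cup(-E)\to\Delta\cup(-\Delta)$. Apply \eqref{eq:sum} to the double, keeping the disk and the field in the second half fixed. It follows that $\lambda(\partial\Delta,v)$ does not change when we shrink $\Delta$ or change $v$. It is also preserved by isomorphisms, so it depends only on the germ. Now \eqref{eq:sum} is \eqref{eq:euler}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Comparison with the multi-section}
We recall \cite[Definition 4.3]{Sato}. Let $S$ be a component of $I$ in a germ, and let $r_S$ be the order of the subgroup that fixes $S$ pointwise. Give the fibers of $\partial E/G$ complex structures. For $(x,y,z)\in T_{\partial\Delta}$ with $x\in\partial S$, let $\zeta$ be the holomorphic coordinate on the sphere that takes $\bar x,y,z$ to $0,1,\infty$. The quotient map identifies the tangent line at $\bar x$ with $N(S)_x^{\otimes r_S}$. The tensor product of the vectors $\partial/\partial\zeta$ over all pairs $(y,z)$ is then a nowhere zero section of $N(S)^{\otimes r_S(m-1)(m-2)}$ over $\partial S$. Let $n_S$ be the signed number of zeros of an extension of this section to $S$. Sato's local Euler number is
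\[
\sum_{S\subset I}\frac{n_S}{r_S(m-1)(m-2)}.
\]

\begin{proposition}
This number equals $\chi_{\loc}^{h,\psi}([f,E,\Delta])$.
\end{proposition}

\begin{proof}
For $x\in\partial S$, the stabilizer of $x$ commutes with $h$, so it preserves $S$. By \eqref{eq:model} it fixes an open subset of $S$, and being finite it fixes all of $S$. Thus $r_S=r(x)$.

Take $v$ as in Definition \ref{def:euler}. Its tensor powers have no zeros on $S$. Hence $n_S$ is the sum, over the circles $\gamma\subset T_{\partial\Delta}$ lying above $\partial S$, of the winding numbers of $\partial/\partial\zeta$ relative to $v^{\otimes r_S}$. By \eqref{eq:model}, the vector $v^{\otimes r_S}$ points from $\bar x$ towards $\bar x'$, up to homotopy. So the winding number on $\gamma$ is minus the degree of $\zeta(\bar x'):\gamma\to\mathbf{C}-\{0\}$.

The coordinate $\zeta$ trivializes the sphere bundle over $\gamma$. Extend $\zeta(\bar x')$ to a map $D^2\to\mathbf{C}$, and extend the other three sections as the constants $0,1,\infty$. Lemma \ref{lem:link} gives $\deg\zeta(\bar x')=\lk_\gamma(\bar x'-y,\bar x-z)$. Therefore $n_S=-\sum_\gamma\lk_\gamma(\bar x'-y,\bar x-z)$, and we sum over $S$.
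\end{proof}

\section{The computation for cyclic fiber germs}
Suppose that the bundle over $\gamma$ is $\gamma\times\mathbf{CP}^1$ and that the sections $s_i$ take values in $\mathbf{C}$. Extending them to maps $D^2\to\mathbf{C}$, we obtain from Lemma \ref{lem:link}
\begin{equation}\label{eq:cross}
\lk_\gamma(s_1-s_2,s_3-s_4)=\deg_\gamma\frac{(s_1-s_3)(s_2-s_4)}{(s_1-s_4)(s_2-s_3)}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:cyclic}]
The covering is unbranched along $w=\infty$ because $d$ divides $m$. For $0\ne h\in\mathbf{Z}_d$, the fixed point set is the curve $u=0$. It has no vertical component, and its rotation angle is $\pm\psi\equiv\pm2\pi h/d$. Take the normal field $v$ with $du(v)=1$. We may take $x'$ to be the nearby point with $u=\varepsilon$ in the fiber of $x$. Then $P_b(\bar x')=\varepsilon^d$, so $\bar x'-\bar x$ is asymptotic to $\varepsilon^d/P_b'(\bar x)$ as $\varepsilon\to0$. By \eqref{eq:cross},
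\[
-\lk_\gamma(\bar x'-y,\bar x-z)=\deg_\gamma\frac{P_b'(\bar x)(\bar x-z)(y-\bar x)}{y-z}.
\]
The sum of these degrees over all $\gamma$ is the degree, on $\partial\Delta$, of the product of this fraction over all ordered triples of distinct roots of $P_b$. Let $D(b)$ be the discriminant. Up to sign, the factors $P_b'(\bar x)$ contribute $D^{(m-1)(m-2)}$ to the product, and the remaining factors contribute $D^{m-2}$. The total degree is thus $m(m-2)\delta$. Since $r=d$,
\[
\chi_{\loc}^{h,\psi}([f,E,\Delta])=\frac{m\delta}{d(m-1)}.
\]
The quotient $\Delta\times\mathbf{CP}^1$ has signature zero. The result now follows from Theorem \ref{thm:main} and the identity $\sum_{h=1}^{d-1}\cosec^2(\pi h/d)=(d^2-1)/3$ (see \cite{HZ}).
\end{proof}

\end{document}
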